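# Dictators are most informative over every binary-input channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent uniform bits are sent through a memoryless channel. We prove that, whatever the channel, no Boolean function of the input carries more information about the output than a single input bit does. Unless the channel is perfect or useless, single bits and their negations are the only maximizers. For the binary symmetric channel this is the Courtade–Kumar conjecture, which was settled in 2026. We need no symmetry, and the output alphabet is arbitrary. The proof is not computer-assisted.

## 1. Introduction

Let $X$ be uniform on $\{-1,1\}^n$. Let $Y$ be obtained by sending the coordinates of $X$ independently through a fixed binary-input channel $W$. Calmon et al. [1] ask which functions of $X$ can be inferred from $Y$. For mean-squared error, their principal inertia components give the answer. For mutual information, they leave the question open even for one-bit functions and the binary symmetric channel (BSC). In that case Courtade and Kumar [2] had conjectured that a *dictator* $f(x)=\pm x_i$ is optimal.

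**Previous results.** Samorodnitsky [3] proved the conjecture for very noisy BSCs. In 2026 it was proved in full by Ky and Tran [4], Chen et al. [5], Mahdavifar and Beirami [6], Kramer and Saglam [7], and OpenAI [8]. Known strengthenings include:

- a bias-dependent bound [7], which also implies Conjecture 1 of [1];
- versions for randomized bits and for Hellinger distance [8];
- the Li–Médard conjecture [9].

All of these concern the BSC. Mrs. Gerber's lemma transfers the Courtade–Kumar inequality to output-symmetric channels. To my knowledge it was not known for asymmetric channels, even for the Z-channel. We prove it for all channels.

**Theorem 1.** *For every binary-input channel $W$, every $n\ge1$, and every $f:\{-1,1\}^n\to\{-1,1\}$ with mean $m$,*
$$I(f(X);Y)\le \Big(1-\frac{m^2}{4}\Big)\,I(X_1;Y_1).$$
*If $0<I(X_1;Y_1)<\ln 2$, then $I(f(X);Y)=I(X_1;Y_1)$ if and only if $f$ is a dictator.*

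Two examples explain the scope of the theorem. Both use the Z-channel that reveals one of the two input symbols with probability $t\to0$ and otherwise outputs a blank.

- *Asymmetric channels are not dominated by the BSC.* If the revealed symbol is "false", the AND of two bits carries a fraction $2\log_2(4/3)\approx0.83$ of a dictator's information. Over a very noisy BSC the fraction is $2/3$.
- *The uniform input cannot be dropped.* Let "true" be the revealed symbol, and let two independent bits each be true with probability $p=1-2^{-1/2}$. Their OR carries about $2pt\ln2>0.4t$ nats. This exceeds even the channel capacity, which is about $t/e$.

**Method.** From Kramer and Saglam [7] we take the plan of proving a bias-dependent bound by induction along a coordinate that is weakly correlated with $f$. We also take their idea of trading conditional entropy for conditional variance. Their proof, and their bound, depend on the symmetry of the channel.

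We add two main ingredients. The first is a new potential, containing a term that measures the variance of the posterior standard deviation. This term pays for the asymmetry (Lemma 7). The second is a maximum principle in the posterior bias of one coordinate. It makes the induction step depend on the channel only through a nonnegative kernel.

## 2. Preliminaries

### 2.1 The entropy function

Logarithms are natural, $L=\ln2$, $\lambda=1-L$, and $h$ is the binary entropy function. For $|t|\le 1$ put
$$\Phi(t)=h\Big(\frac{1+t}2\Big),\qquad \psi(t)=L-\Phi(t),\qquad \varphi(t)=(1+t)\ln(1+t)-t .$$
Then $\Phi''(t)=-1/(1-t^2)$ and $2\psi(t)=\varphi(t)+\varphi(-t)$. We record three elementary facts.

**(E1)** We have $\psi(t)=\sum_{k\ge1}t^{2k}/(2k(2k-1))$. So $\psi$ is convex in $t^2$, and $\psi(t)/t^2$ increases from $1/2$ to $L$ on $[0,1]$. In particular $\Phi(t)\ge L(1-t^2)$. Also $\varphi(t)/t^2=\int_0^1\frac{1-u}{1+ut}\,du$ decreases on $[-1,1]$.

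**(E2)** Write $1-t^2=e^{-x}$ and define $b$ by $\Phi(t)=e^{-x}(L+b(x))$. Then
$$b(x)=\sum_{j\ge1}\tau_jt^{2j},\qquad \tau_j=\int_0^1\frac{u^{2j}}{1+u}\,du,\qquad x=\sum_{j\ge1}\frac{t^{2j}}j .$$
The number $2j\tau_j$ is the mean of $u/(1+u)$ under the density $2ju^{2j-1}$, so it increases with $j$. Hence $b(x)/x$ is increasing, and $b(x)\ge(L-\frac12)x$. At $t=0.952$ we have $\Phi(t)=0.1132\ldots<L/6$, $x=2.367\ldots$ and $b(x)/x=0.217\ldots$ Therefore
$$\Phi(t)>L/6\quad\Longrightarrow\quad x<2.4\ \text{ and }\ b(x)\le0.22\,x .$$

**(E3)** Put $\mathcal H(\sigma)=\Phi(\sqrt{1-\sigma^2})$. With $\sigma=1/\cosh\theta$,
$$\mathcal H'(\sigma)=\frac{\theta}{\sinh\theta}=\int_0^\infty\frac{\sigma\,ds}{1+\sigma\cosh s},$$
which is increasing and concave in $\sigma$. So $\mathcal H$ is convex, and $\mathcal H(\sigma)/\sigma=\int_0^1\mathcal H'(u\sigma)\,du$ is concave.

We quote three one-variable results.

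- *Mrs. Gerber's lemma* [10]. For $0\le t\le1$, the map $s\mapsto\Phi(t\,\Phi^{-1}(s))$ is convex on $[0,L]$.
- *Topsøe's inequality* [11]. $\Phi(t)\le L(1-t^2)^{1/(2L)}$.
- *Boppana's inequality* [12]. $h(u^2)\ge2\gamma\,u\,h(u)$ on $[0,1]$, where $\gamma=(1+\sqrt5)/4>0.809$.

The function $h(u)/u$ is concave in $\ln u$, since its derivative in $\ln u$ is $\ln(1-u)/u$. Applying Boppana's inequality at $\sqrt{uv}$ therefore gives the inequality of Chase and Lovett [13]:
$$h(uv)\ge\gamma\,\big(u\,h(v)+v\,h(u)\big)\qquad(u,v\in[0,1]).\tag{1}$$

### 2.2 The channel

Let $R_i=\mathbb E[X_i\mid Y_i]$. These are independent copies of a mean-zero variable $R\in[-1,1]$. Put $\sigma=\sqrt{1-R^2}$ and
$$\varepsilon=\frac{\mathbb E\,\Phi(R)}{L},\qquad \alpha=\mathbb E\sigma^2,\qquad z=\mathbb E\sigma,\qquad \zeta=\alpha-z^2,\qquad \rho^2=1-\alpha .$$
Then $H(X_1\mid Y_1)=L\varepsilon$ and $C:=I(X_1;Y_1)=L(1-\varepsilon)$. The number $\rho^2$ is the principal inertia component of $(X_1,Y_1)$. By (E1) and (E3), $L\sigma^2\le\mathcal H(\sigma)\le L\sigma$, so
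$$z^2\le\alpha\le\varepsilon\le z .\tag{2}$$
Theorem 1 is immediate when $\varepsilon\in\{0,1\}$, so we assume $0<\varepsilon<1$.

Define $\Gamma(r)=\frac12(1-\mathbb E|R-r|)\ge0$ on $[-1,1]$. The Green function of this interval is $\frac12(1-tr-|t-r|)$. Averaging it over $t=R$ gives
$$\mathbb E\,A(R)-\frac{A(1)+A(-1)}2=-\int_{-1}^1\Gamma(r)A''(r)\,dr .\tag{3}$$
This holds for polynomials $A$, and for continuous concave $A$ that are $C^2$ on $(-1,1)$. In particular,
$$\int\Gamma=\frac\alpha2,\qquad\int\frac{\Gamma}{1-r^2}=L\varepsilon,\qquad\int r\,\Gamma=-\frac{\mathbb ER^3}6,\qquad\int r^2\,\Gamma=\frac{1-\mathbb ER^4}{12}\ge\frac\alpha{12}.\tag{4}$$

## 3. The induction

Put $\beta=L(\varepsilon-\alpha)+\lambda\zeta$ and define
$$B(m)=\begin{cases}L\varepsilon\,(1-m^2),&\varepsilon\le1/6,\\[2pt] z^2\,\Phi(m)+\zeta\,\big(\varphi(1)-\varphi(|m|)\big)+\beta\,(1-m^2),&\varepsilon>1/6.\end{cases}$$
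In both cases $B$ is even, $B(0)=L\varepsilon$ and $B(\pm1)=0$. For the BSC we have $\zeta=0$, and the second formula is the bound of [7].

**Theorem 2.** *Every Boolean $f$ with mean $m$ satisfies $H(f(X)\mid Y)\ge B(m)$.*

For $\varepsilon>1/6$ we can also write
$$B(m)=L\varepsilon(1-m^2)+z^2K(m)-\zeta N(m),\tag{5}$$
where $K(m)=Lm^2-\psi(m)$ and $N(m)=\varphi(|m|)-\varphi(1)m^2$. By (E1),
$$0\le K(m)\le(L-\tfrac12)m^2,\qquad 0\le N(m)\le(\tfrac32-2L)m^2 .$$
Together with (2), this gives
$$B\le\varepsilon\,\Phi .\tag{6}$$

### Splitting along a coordinate

Fix a coordinate $i$. Let $d=\mathbb E[f(X)X_i]$, and let $f_\pm$ be the restrictions of $f$ to $x_i=\pm1$. Their means are $m\pm d$. Let $Z=(Y_j)_{j\ne i}$ and $U_\pm=\mathbb E[f_\pm\mid Z]$. For $|r|\le1$ put
$$U_r=\frac{1+r}2U_++\frac{1-r}2U_-,\qquad\Delta=\frac{U_+-U_-}2,$$
$$F(r)=\mathbb E\,\Phi(U_r),\qquad V(r)=\mathbb E(1-U_r^2).$$
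Then $\mathbb EU_r=m+rd$ and $F(\pm1)=H(f_\pm\mid Z)$. Moreover $\mathbb E[f\mid Y]=U_{R_i}$, and $R_i$ is independent of $Z$. So (3) gives
$$H(f\mid Y)=\mathbb EF(R)=\frac{F(1)+F(-1)}2+G,\qquad G=-\int\Gamma F''\ge0 .\tag{7}$$
By Cauchy–Schwarz, for $|r|<1$ and with $0/0=0$,
$$-F''(r)=\mathbb E\frac{\Delta^2}{1-U_r^2}\ge\frac{(\mathbb E|\Delta|)^2}{V(r)}\ge\frac{d^2}{V(r)} .\tag{8}$$
Differentiation under the expectation is valid because the integrand is at most $1/(1-r^2)$.

For a function $A$, write
$$D[A]=A(m)-\tfrac12\big(A(m+d)+A(m-d)\big).$$
If Theorem 2 holds for $f_\pm$ and $G\ge D[B]$, then it holds for $f$.

### Choosing the coordinate

Let $a\le a'$ be the two numbers $\Pr(f_\pm=1)$, so that $a'-a=|d|$. Call the coordinate, and the interval $[a,a']$, *short* if
$$a'-a\le\min\big\{\tfrac38,\ 2a+\tfrac18,\ 2(1-a')+\tfrac18\big\}.$$
Call $f$ *exceptional* if, up to negating inputs and the output, it is $\mathrm{AND}_2$ (with $n=2$), or $\mathrm{AND}_3$ or $\mathrm{MAJ}_3$ (with $n=3$).

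**Lemma 3.** *If $n\ge2$, then $f$ has a short coordinate or is exceptional.*

*Proof.* Negate inputs so that $d_i=\mathbb E[fX_i]\ge0$ for all $i$. Let $p=\Pr(f=1)$.

Suppose $n\ge4$ and put $S=X_1+\dots+X_4$. Then $d_1+\dots+d_4=\mathbb E[fS]\le\mathbb E|S|=3/2$. Also
$$\mathbb E[fS]=2\,\mathbb E[S;f=1]\le4p+2\,\mathbb E(S-2)_+=4p+\tfrac14 ,$$
and likewise with $1-p$ in place of $p$. So some $d_i$ is at most $\min\{\frac38,\,p+\frac1{16},\,1-p+\frac1{16}\}$. Since $p=(a+a')/2$, this coordinate is short.

Now let $n\le3$. A coordinate with $d_i=0$ is short, so assume that all $d_i>0$. For $n=2$ this forces $f$ to be exceptional. For $n=3$ we may assume that $k=|f^{-1}(1)|$ lies between 1 and 4.

- If $k=1$, then $f=\mathrm{AND}_3$.
- If $k=2$, a coordinate in which the two points differ has $d_i=0$, which we have excluded.
- If $k=3$, some coordinate has $[a,a']=[\frac14,\frac12]$, which is short.
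- If $k=4$, every $d_i\ge\frac12$. Then $\sum d_i\ge\frac32=\mathbb E|X_1+X_2+X_3|$, which forces $f=\mathrm{MAJ}_3$. ∎

Sections 4–6 prove the next two statements. In both, Theorem 2 is assumed for functions of fewer variables.

**Proposition 4.** *If $f$ has a short coordinate with $d\ne0$, then $H(f\mid Y)>B(m)$.*

**Proposition 5.** *If $f$ is exceptional, then $H(f\mid Y)\ge B(m)$. The inequality is strict for majority.*

*Proof of Theorem 2.* Constants and dictators give equality, which settles $n=1$. For $n\ge2$, apply Lemma 3 and the two propositions. A coordinate with $d=0$ is handled by (7). ∎

*Proof of Theorem 1.* By Theorem 2, $I(f;Y)\le\Phi(m)-B(m)$.

If $\varepsilon\le1/6$, the right side equals $C(1-m^2)+K(m)$, and $K(m)\le\frac34Cm^2$.

If $\varepsilon>1/6$, it equals $C(1-m^2)+(1-z^2)K(m)+\zeta N(m)$. By (2), $1-z^2\le2(1-\varepsilon)$ and $\zeta\le1-\varepsilon$. So the last two terms add up to at most $(1-\varepsilon)m^2/2\le\frac34Cm^2$. This proves the inequality.

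Suppose that $I(f;Y)=C$. Then $m=0$ and $H(f\mid Y)=B(0)$. Delete the variables on which $f$ does not depend, and suppose that at least two remain. By Lemma 3 and the strict inequalities in Propositions 4 and 5, some coordinate $i$ has $d=0$. For this coordinate,
$$\mathbb E\Delta^2=\sum_{S\ni i}\hat f(S)^2\rho^{2(|S|-1)}>0 .$$
Hence $G>0$, and (7) gives $H(f\mid Y)>B(0)$, a contradiction. So $f$ is a dictator. ∎

## 4. Proposition 4 when $\varepsilon\le1/6$

Put $c=0.382$.

**Lemma 6.** *If $0<\varepsilon\le1/6$, then*
$$\int\frac{\Gamma(r)\,dr}{\varepsilon+c(1-r^2)}>L\varepsilon .$$

*Proof.* Let $t=\sqrt{c/(c+\varepsilon)}$, so $t\ge0.83$. Define $\delta<1/2$ by $h(\delta)=L\varepsilon$, and put $\ell=h(\delta)/\delta$. Since $h(0.025)=0.1169\ldots>L/6$, we have $\delta<0.025$ and $\ell>4.67$. Also $\ln(1/\delta)\ge\ell-1$.

By (3), $c$ times the integral equals $\mathbb E\Phi(tR)-\Phi(t)$. Put $t'=t(1-\delta)$. Mrs. Gerber's lemma and the convexity of $\operatorname{artanh}$ on $[0,1)$ give
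$$\mathbb E\Phi(tR)-\Phi(t)\ge\Phi(t(1-2\delta))-\Phi(t)\ge t\delta\ln\frac{(1+t')^2}{1-t'^2}.$$
Here $(1+t')^2\ge4t'\ge3.9\,t$ and
$$1-t'^2\le t^2(\varepsilon/c+2\delta)\le t^2\delta\,(3.78\,\ell+2).$$
It therefore suffices to show that
$$t\Big(\ell-1+\ln\frac{3.9}{3.78\,\ell+2}+\ln\frac1t\Big)>c\,\ell .$$
The bracket exceeds 1, so the left side increases with $t$, and we may take $t=0.83$. At $\ell=4.67$ the left side exceeds $1.85$, and the right side is below $1.79$. For larger $\ell$, the left side has derivative at least $0.83(1-1/\ell)>c$. ∎

*Proof of Proposition 4 for $\varepsilon\le1/6$.* Let $s=\sum_\pm\big(F(\pm1)-B(m\pm d)\big)$. Both summands are nonnegative. By (E1), $V(\pm1)\le F(\pm1)/L\le\varepsilon+s/L$. Writing $w=1-r^2$, we get
$$V(r)=\frac{1+r}2V(1)+\frac{1-r}2V(-1)+w\,\mathbb E\Delta^2\le\varepsilon+\frac sL+w\,\mathbb E|\Delta| .$$
Insert this in the middle expression of (8). The resulting bound increases with $\mathbb E|\Delta|$, which is at least $|d|$. Since $|d|\le\frac38<c$,
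$$-F''(r)\ge\frac{d^2}{\varepsilon+cw+s/L}\ge\frac{d^2}{\varepsilon+cw}-\frac{d^2s}{L(\varepsilon+cw)^2}\ge\frac{d^2}{\varepsilon+cw}-\frac{d^2s}{4cL\varepsilon\,w}.$$
Lemma 6 and (4) now give
$$G>L\varepsilon d^2-\frac{d^2s}{4c}\ge D[B]-\frac s2 .$$
By (7), $H(f\mid Y)>B(m)$. ∎

## 5. Proposition 4 when $\varepsilon>1/6$

If $Z$ carried no information, $G$ would equal
$$G_0=\int\frac{d^2\,\Gamma(r)}{1-(m+rd)^2}\,dr .$$
We first show that $G_0$ pays for the first two terms of $B$. The information in $Z$ will pay for the third.

**Lemma 7.** *If $d\ne0$ and $|m|+|d|\le1$, then $G_0+\beta d^2\ge D[B]$.*

*Proof.* By (3),
$$g(s):=\psi(s)-\mathbb E\varphi(Rs)=\int\frac{s^2\,\Gamma(r)}{1+rs}\,dr .$$
Let $S$ take the values $\pm d/(1\pm m)$ with probabilities $(1\pm m)/2$. Then $\mathbb E\frac{S^2}{1+rS}=\frac{d^2}{1-(m+rd)^2}$, so $G_0=\mathbb Eg(S)$. The same computation with $R=0$ gives $D[\Phi]=\mathbb E\psi(S)$.

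Using $\mathbb ER=0$ and then Cauchy–Schwarz,
$$(1-s^2)\,g''(s)=\mathbb E\frac{\sigma^2}{1+Rs}\ge\frac{(\mathbb E\sigma)^2}{\mathbb E(1+Rs)}=z^2 .$$
(This is the Hellinger bound on the contraction coefficient; see [14].) Hence $k=g-z^2\psi$ is convex, with $k(0)=0$. By (E1), $\psi(Rs)\le R^2\psi(s)$, so
$$\tfrac12\big(k(s)+k(-s)\big)=(1-z^2)\psi(s)-\mathbb E\psi(Rs)\ge\zeta\,\psi(s).$$
Convexity and $k(0)=0$ make $u\mapsto u\,k(s/u)$ nonincreasing. With $M=1+|m|$, it follows that
$$\mathbb Ek(S)\ge\frac M2\Big(k\Big(\frac dM\Big)+k\Big(-\frac dM\Big)\Big)\ge\zeta M\psi\Big(\frac dM\Big).$$
Finally, since $\varphi(t)\ge\varphi(|t|)$,
$$M\psi\Big(\frac dM\Big)=\frac{\varphi(|m|+d)+\varphi(|m|-d)}2-\varphi(|m|)\ge D\big[-\varphi(|\cdot|)\big].$$
Thus $G_0\ge z^2D[\Phi]+\zeta D[-\varphi(|\cdot|)]=D[B]-\beta d^2$. ∎

From now on put
$$y=\lambda\ln(1/\varepsilon).$$

**Lemma 8.** *If $1/6<\varepsilon<1$, then*
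$$\beta<\alpha y,\qquad\beta-0.09\,\zeta\le0.22\,\alpha\ln(1/\alpha),\qquad\ln(1/\alpha)<2.4 .$$

*Proof.* Define $x\ge0$ by $L\varepsilon=\alpha(L+b(x))$, and put $\nu=\alpha e^x$. Apply Jensen's inequality to the concave function $\mathcal H(\sigma)/\sigma$ with weights $\sigma/z$:
$$L\varepsilon=\mathbb E\mathcal H(\sigma)\le\frac{z^2}\alpha\,\mathcal H\Big(\frac\alpha z\Big)=\alpha\Big(L+b\Big(\ln\frac{z^2}{\alpha^2}\Big)\Big).$$
Hence $\nu\le z^2/\alpha\le1$, and so $\zeta/\alpha\le1-\nu\le\ln(1/\nu)$.

The number $t$ with $1-t^2=e^{-x}$ has $\Phi(t)=L\varepsilon/\nu>L/6$. So (E2) gives $b(x)\le0.22x$, and Topsøe's inequality gives $\varepsilon/\nu\le e^{-x/(2L)}$. Since $\lambda/(2L)>0.221$,
$$\frac\beta\alpha=b(x)+\lambda\frac\zeta\alpha\le0.22\,x+\lambda(1-\nu)<\lambda\Big(\frac x{2L}+\ln\frac1\nu\Big)\le y .$$
The strict inequality holds because $(x,\nu)=(0,1)$ would mean $\varepsilon=1$.

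The second claim follows in the same way, because $\lambda-0.09<0.22$ and $x+\ln(1/\nu)=\ln(1/\alpha)$. For the third, (E1) gives $\Phi(\rho)\ge\mathbb E\Phi(R)>L/6$, and (E2) applies. ∎

The next lemma shows that information forces a drop in conditional variance. For $0\le p\le\frac12$ and $q=1-p$, define
$$J(p,y)=q\ln(1/q)\,\ln(1+8qy).$$
Extend $J$ by $J(1-p,y)=J(p,y)$.

**Lemma 9.** *Let $U\in[-1,1]$ have mean $\mu$, and let $V=\mathbb E(1-U^2)>0$. Then*
$$\frac1V\le\frac1{1-\mu^2}+2y\quad\Longrightarrow\quad\Phi(\mu)-\mathbb E\Phi(U)\le J\Big(\frac{1+\mu}2,\,y\Big).$$

*Proof.* We may assume $\mu\le0$. Let $\xi=(1+U)/2$, which has mean $p\le\frac12$. Put $p'=\mathbb E\xi^2/p\ge p$. Then $V=4p(1-p')$, and the hypothesis reads
$$\frac{p'}{1-p'}\le\frac pq\,(1+8qy).$$

Let $\Psi(s)=h(s)/s$ on $(0,\frac12]$ and $\Psi(s)=4L(1-s)$ on $[\frac12,1]$. By (E1), $h(s)\ge s\Psi(s)$. On $(0,\frac12]$,
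$$-\Psi'(s)=\frac{\omega(s)}{s(1-s)},\qquad\omega(s)=\frac{1-s}s\ln\frac1{1-s}=1-\sum_{k\ge1}\frac{s^k}{k(k+1)} .$$
The function $\omega$ decreases, and $\omega(\frac12)=L$. So $\Psi$ is $C^1$ and convex, and $-\Psi'(s)\le\omega(p)/(s(1-s))$ for all $s\in[p,1)$.

Jensen's inequality with weights $\xi/p$ gives $\mathbb Eh(\xi)\ge p\Psi(p')$. Therefore
$$h(p)-\mathbb Eh(\xi)\le p\big(\Psi(p)-\Psi(p')\big)\le p\,\omega(p)\ln\frac{p'q}{(1-p')p}\le J(p,y).\qquad∎$$

**Lemma 10.** *Let $1/6<\varepsilon<1$, and let $[a,a']$ be short. Let $\bar h$ be the affine function that agrees with $h$ at $a$ and $a'$. Then for all $p\in[a,a']$,*
$$(1-\varepsilon)\,\bar h(p)-4y\,(p-a)(a'-p)\ge J(p,y).$$

*Proof.* By symmetry, assume $p\le\frac12$. The left side is the chord of the concave function $(1-\varepsilon)h(s)+4ys(1-s)$, evaluated at $p$, minus $4yp(1-p)$. It therefore decreases when the interval is enlarged. So only two types of interval need to be considered:

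- Type I: $a'=3a+\frac18$ with $0\le a\le\frac18$.
- Type II: $a'=a+\frac38$ with $\frac18\le a\le\frac12$.

*Step 1: reduction to two noise levels.* Let $\kappa=1-\varepsilon$. The function $\kappa/\ln\frac1{1-\kappa}=\int_0^1(1-\kappa)^u\,du$ is concave. On $[0,\frac56]$ it lies above its chord $1-\theta\kappa$, where $\theta=\frac65-\frac1{\ln6}$. Hence
$$y\le\bar y:=\frac{\lambda\kappa}{1-\theta\kappa}.$$
Replace $y$ by $\bar y$ and divide the desired inequality by $\kappa$. Both $\bar y/\kappa$ and
$$\frac{\ln(1+8q\bar y)}\kappa=\int_{-\theta}^{8q\lambda-\theta}\frac{ds}{1+s\kappa}$$
are convex in $\kappa$. So it suffices to treat $\kappa\to0$ and $\kappa=\frac56$. At the latter value $\bar y=\lambda\ln6<0.55$. We must therefore prove
$$\bar h(p)\ge4\lambda\,(p-a)(a'-p)+8\lambda\,q^2\ln(1/q),\tag{A}$$
$$\bar h(p)\ge2.64\,(p-a)(a'-p)+1.2\,q\ln(1/q)\ln(1+4.4q).\tag{B}$$

*Step 2: quadratic majorants.* We have
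$$q^2\ln(1/q)=p-\tfrac32p^2+\sum_{k\ge3}\frac{2p^k}{k(k-1)(k-2)} .$$
Comparison with $p=\frac12$ gives $q^2\ln(1/q)\le p-(2-L)p^2$. So the last term of (A) is at most $Q_A(p)=2.46p-3.2p^2$.

Next, $\ln(1/q)\le p/\sqrt q$. For $u\ge1$, concavity gives $\ln(1+u^2)\le\ln5+0.8(u-2)\le0.81u$. So the last term of (B) is at most $Q_B(p)=2.04\,p(1-p)$.

In either case put $T=h-Q$, and write $p=(1-w)a+wa'$. Since $4\lambda+3.2<2.11^2$ and $2.64+2.04<2.17^2$, it suffices to show
$$(1-w)T(a)+wT(a')\ge\Lambda^2\,w(1-w)(a'-a)^2,$$
with $\Lambda=2.11$ for (A) and $\Lambda=2.17$ for (B). By Cauchy–Schwarz, this follows from
$$\sqrt{T(a)}+\sqrt{T(a')}\ge\Lambda\,(a'-a).\tag{9}$$

*Step 3: proof of (9).* We have $h(\frac18)=0.376770\ldots$, so $\psi(\frac34)<(\frac9{16})^2$. Concavity of $h$ and (E1) give
$$h(s)\ge3.01\,s\ \text{ on }[0,\tfrac18],\qquad h(s)\ge L-\tfrac94\big(s-\tfrac12\big)^2\ \text{ on }[\tfrac18,\tfrac78].$$

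For (A), these bounds give $\sqrt{T(s)}\ge2.75s$ on $[0,\frac18]$. On $[\frac18,\frac78]$ they give
$$T(s)\ge0.13-0.21s+0.95s^2\ge\max\{0.34,\ 0.26+0.4s\}^2 ,$$
where both comparisons follow from negative discriminants. In Type I, the left side of (9) is at least $0.31+3.95a\ge2.11(2a+\frac18)$. In Type II it is at least $0.34+0.46>2.11\cdot\frac38$.

For (B), they give $\sqrt{T(s)}\ge3.12s$ on $[0,\frac18]$. On $[\frac18,\frac78]$ they give
$$\sqrt{T(s)}\ge\sqrt{0.183-0.21\big(s-\tfrac12\big)^2}.$$
This last function is concave. It exceeds $0.39$ at $\frac18$ and $\frac78$, and exceeds $0.427$ at $\frac12$. Within each type, the resulting lower bound for the left side of (9) is concave in $a$. So it suffices to check $a=0,\frac18,\frac12$. The checks are $0.39>2.17/8$ and $0.39+0.427>2.17\cdot\frac38$. ∎

*Proof of Proposition 4 for $\varepsilon>1/6$.* Put $\mu_r=m+rd$. Let $A(r)$ be the affine function with $A(\pm1)=(\Phi-B)(m\pm d)$, and define
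$$P(r)=\Phi(\mu_r)-A(r)+y\,d^2(1-r^2).$$
By the induction hypothesis, $P(\pm1)=B(m\pm d)\le F(\pm1)$. We claim that $F\ge P$ on all of $[-1,1]$.

Otherwise $F-P$ has a negative minimum at an interior point $r$. Put $p=(1+\mu_r)/2$. Then $d^2(1-r^2)=4(p-a)(a'-p)$, and (6) gives $A(r)\ge(1-\varepsilon)\bar h(p)$. By Lemma 10,
$$\Phi(\mu_r)-F(r)>A(r)-y\,d^2(1-r^2)\ge J(p,y).$$
Lemma 9, applied to $U_r$, now forces $1/V(r)>1/(1-\mu_r^2)+2y$. By (8),
$$-F''(r)>\frac{d^2}{1-\mu_r^2}+2yd^2=-P''(r).$$
This is impossible at a minimum of $F-P$, which proves the claim.

By (7), the claim and (3),
$$H(f\mid Y)\ge\mathbb EP(R)=\frac{B(m+d)+B(m-d)}2+G_0+\alpha y\,d^2 .$$
By Lemmas 7 and 8, the right side exceeds $B(m)$. ∎

## 6. The exceptional functions: proof of Proposition 5

Negating an input replaces $R_j$ by $-R_j$, which leaves $\varepsilon,\alpha,z$ unchanged. Write $w_j=(1\pm R_j)/2$, with the sign given by the $j$-th literal. Then
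$$\mathbb Ew_j=\tfrac12,\qquad\mathbb Ew_j^2=\tfrac14(1+\rho^2),\qquad\mathbb Eh(w_j)=L\varepsilon .$$
The conditional entropy of $\mathrm{AND}_k$ is $H_k=\mathbb Eh(w_1\cdots w_k)$. By (1),
$$H_2\ge\gamma L\varepsilon>0.809\,L\varepsilon,\qquad H_3\ge\gamma\big(\tfrac\gamma2+\tfrac14\big)L\varepsilon>0.5295\,L\varepsilon .\tag{10}$$

### 6.1 Majority

Here $m=0$ and $|d|=\frac12$. Up to signs, $2U_r=R_2+R_3+r(1-R_2R_3)$. Hence
$$4V(r)=4-2\rho^2-r^2(1+\rho^4)=\alpha(4-\alpha)+(2-2\alpha+\alpha^2)(1-r^2),$$
and (8) gives $G\ge\int\Gamma/(4V)$.

Suppose $\varepsilon\le1/6$. Then
$$4V\le4\varepsilon+2(1-r^2)\le\tfrac2c\big(\varepsilon+c(1-r^2)\big),$$
so Lemma 6 gives $G>0.191L\varepsilon$. Both restrictions are of type $\mathrm{AND}_2$. By (7) and (10), $H(f\mid Y)>L\varepsilon=B(0)$.

Suppose $\varepsilon>1/6$, and let $x=\ln(1/\alpha)$. We have $\psi(\frac12)=0.1308\ldots$ and $\varphi(\frac12)=0.1081\ldots$ By Lemma 8, $0<x<2.4$ and
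$$D[B]=z^2\psi(\tfrac12)+\zeta\varphi(\tfrac12)+\frac\beta4\le\alpha\psi(\tfrac12)+\frac{\beta-0.09\zeta}4\le\alpha\big(\psi(\tfrac12)+0.055x\big).$$
We show that $G>D[B]$.

*Case $x\le1$.* Since $V(r)\le1-r^2/4-\rho^2/2$,
$$\frac1{V(r)}-\frac1{1-r^2/4}\ge\frac{\rho^2}{2-\rho^2}=\tanh\frac x2\ge0.46\,x .$$
Also $G_0=\psi(\frac12)-\mathbb E\psi(R/2)\ge\alpha\psi(\frac12)$. Hence $G\ge\alpha\big(\psi(\frac12)+0.0575x\big)>D[B]$.

*Case $1\le x<2.4$.* By (4), the mean of $1-r^2$ under the probability density $2\Gamma/\alpha$ is at most $\frac56$. Jensen's inequality gives
$$G\ge\frac{3\alpha}{10+14\alpha-\alpha^2}.$$
So it suffices that $(0.131+0.055x)(10+14e^{-x})<3$. The left side is convex in $x$. It is below $2.82$ at $x=1$ and below $2.97$ at $x=2.4$.

### 6.2 Conjunctions

If $\varepsilon\le1/6$, then $B(\frac12)=\frac34L\varepsilon$ and $B(\frac34)=\frac7{16}L\varepsilon$, so (10) suffices.

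Let $\varepsilon>1/6$. In (5) we have
$$K(\tfrac12)=0.04247\ldots,\qquad K(\tfrac34)=0.07351\ldots,\qquad N(\tfrac12)=0.01162\ldots$$
By (E3) and (E2),
$$L\varepsilon\ge\mathcal H(z)\ge z^2\Big(L+\big(L-\tfrac12\big)\ln\frac1{z^2}\Big).$$
If $z^2\le0.86$, this gives $0.059L\varepsilon\ge z^2K(\frac12)$, so (5) and (10) settle $\mathrm{AND}_2$. If $z^2\le0.57$, it gives $0.092L\varepsilon\ge z^2K(\frac34)$, which settles $\mathrm{AND}_3$. Two cases remain. In both we write $t=\rho^2$, and note that $t\le1-z^2$.

**$\mathrm{AND}_3$ with $z^2>0.57$.** Here $t<0.43$. Put $w=(1\pm r)/2$, with the sign of the literal on which we split, and put $\eta=(1+t)^2/4$. Then $V(r)=w(1-\eta w)$ and $1-\mu_r^2=w(1-w/4)$. So
$$\frac1{V(r)}-\frac1{1-\mu_r^2}=\frac{\eta-1/4}{(1-\eta w)(1-w/4)},$$
which is convex and increasing in $w$.

Expanding $\mathbb E\big[(1\pm R)(R\mp t)^2\big]\ge0$ gives $|\mathbb ER^3|\le t\alpha$. By (4), the mean of $w$ under the density $2\Gamma/\alpha$ is therefore at least $w_0=\frac12-\frac t6$. Moreover,
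$$(1-\eta w_0)\Big(1-\frac{w_0}4\Big)\le\Big(\frac78-\frac t6\Big)\Big(\frac78+\frac t{24}\Big)\le\frac{49}{64}\Big(1-\frac t7\Big).$$
By (8) and Jensen's inequality,
$$G-G_0\ge\frac{\alpha d^2}2\cdot\frac{32}{49}\,t\Big(1+\frac t2\Big)\Big(1+\frac t7\Big)\ge\frac{\alpha d^2}2\;t\,(0.65+0.41t).$$
On the other hand, $t^{-1}\ln\frac1{1-t}$ is convex, so it is at most $1+0.72t$ on $[0,0.43]$. Since $\varepsilon\ge\alpha=1-t$,
$$2y\le2\lambda t(1+0.72t)\le t\,(0.62+0.45t)\le t\,(0.65+0.41t).$$
Thus $G\ge G_0+\alpha yd^2\ge D[B]$, by Lemmas 7 and 8.

**$\mathrm{AND}_2$ with $z^2>0.86$.** The expansion $h(s)=-s\ln s+s-\sum_{k\ge2}\frac{s^k}{k(k-1)}$ gives
$$H_2=-\frac12\sum_{j=1,2}\mathbb E\,w_j\ln w_j+\frac14-\sum_{k\ge2}\frac{\mathbb Ew_1^k\;\mathbb Ew_2^k}{k(k-1)} .$$
By the AM–GM inequality, it suffices to treat the case where $w_1$ and $w_2$ have the same law. Replacing $R$ by $-R$ if necessary, this is the law of $(1+R)/2$.

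Let $m_k=\mathbb Ew_1^k\ge2^{-k}$ and $C_\pm=\frac12\mathbb E\varphi(\pm R)$. Then $C=C_++C_-$ and
$$C_-=\sum_{k\ge2}\frac{m_k-2^{-k}}{k(k-1)},\qquad I(f;Y)=C_++\sum_{k\ge2}\frac{(m_k-2^{-k})(m_k+2^{-k})}{k(k-1)} .$$
We have $m_2=(1+t)/4$. For $k\ge3$ we have $m_k+2^{-k}\le m_3+\frac18\le\frac14+\frac t2$. Hence
$$I(f;Y)\le C_++\Big(\frac14+\frac t2\Big)C_-+\frac{\alpha t}{32}.$$
By (E1), $C_-\ge\varphi(1)\,t/2$. Since $\alpha>0.86$, we obtain
$$I(f;Y)-\frac34C\le\frac{C_+}4-\alpha\Big(\frac{C_-}2-\frac t{32}\Big)\le\frac18\,\mathbb E\varphi(R)-0.056\,t .$$
On the other hand, $\zeta=1-z^2-t$ and $1+z>1.927$. So (5) gives
$$(\Phi-B)(\tfrac12)-\frac34C=(1-z^2)K(\tfrac12)+\zeta N(\tfrac12)\ge0.104\,(1-z)-0.012\,t .$$
Now $1-z=\mathbb E\big[R^2/(1+\sigma)\big]$ and $t=\mathbb ER^2$. It therefore remains to prove the pointwise inequality
$$\varphi(R)\le R^2\Big(0.352+\frac{0.832}{1+\sigma}\Big).$$
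The power series of $\varphi$, together with $2|R|^3\le R^2+R^4$, gives
$$\varphi(R)\le\frac{R^2}2+\frac{|R|^3}6+\frac{R^4}3\le R^2\Big(1-\frac5{12}\sigma^2\Big).$$
Also $1/(1+\sigma)\ge(8-4\sigma)/9$. So it suffices that
$$\tfrac5{12}\sigma^2-0.37\,\sigma+0.09\ge0 ,$$
and this quadratic has negative discriminant.

This proves Proposition 5, and with it Theorems 1 and 2. ∎
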